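# Strong-field dephasing from neutron-star phase transitions on eccentric and inclined Kerr orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase transition in the neutron-star secondary of an extreme-mass-ratio inspiral changes its tidal deformability by an amount $\Delta\Lambda$. On circular equatorial orbits the resulting gravitational-wave dephasing is known to scale as $\Delta\Lambda\,q^3$, where $q$ is the mass ratio. We show that this case is degenerate. For an arbitrary history of the deformability on an eccentric or inclined Kerr orbit, we derive the dephasing at order $q^2$, with no expansion in velocity, eccentricity or spin and no undetermined tidal coefficient. A tidally triggered transition with hysteresis can repeat on every orbit, and it then produces this larger effect. We also obtain the best possible asymptotic bound over all histories with a given range of deformability. For a benchmark system with eccentricity $0.1$, the bound is $10^4$ times the circular result, though still far below the reach of LISA. Finally, we correct the circular formula, whose transition term violates angular-momentum balance.

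## I. Introduction

An extreme-mass-ratio inspiral (EMRI) completes of order $1/q$ orbits close to a massive black hole, where $q=\mu/M$ is the mass ratio. Its phase therefore records very small changes in the secondary. If the secondary is a neutron star, one such change is a transition between hadronic and quark matter.

Wu, Luo and Shi [1] modeled this transition as a jump $\Delta\Lambda$ in the tidal deformability at a critical velocity. They derived the dephasing for circular equatorial Kerr orbits in terms of free tidal coefficients. Their revised analysis [2] fixes the leading coefficient, in agreement with Ref. [3], and finds an unobservable effect of order $\Delta\Lambda\,q^3$. For constant deformability, Rahman et al. [4] have computed the relativistic fluxes on circular orbits, and Ramond [5] has given the Hamiltonian for generic orbits. Dan and Birnholtz [6] have studied a single jump in neutron star–black hole mergers.

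Once the orbit is eccentric or inclined, the tidal field oscillates. A threshold in that field is then crossed of order $1/q$ times, and the star can absorb work on every cycle.

Several ingredients of this picture are known in other settings. Lagging phase conversion damps stellar oscillations [7], and lagging tides alter the inspiral phase [8]. A body with a time-dependent quadrupole can change its orbit around a black hole [9]. The leading post-Newtonian response of eccentric binaries to tidal energy transfer has been used for mode resonances [10]. To our knowledge, neither the Kerr dephasing from a repeated transition nor an optimal bound on the effect of a variable deformability has been derived.

We obtain three results.

1. The dephasing for any history $\Lambda(t)$ is given at order $q^2$ by Eq. (11). Its kernel requires only point-particle fluxes. For a first-order transition with hysteresis it reduces to Eq. (16).
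2. The largest dephasing compatible with a range $D$ of deformabilities is asymptotically $DBq^2$, with $B$ given by Eq. (18).
3. On circular equatorial orbits the $q^2$ term vanishes. We give the remaining term in the strong field, Eq. (26), and find that the transition contribution of Ref. [2] must be multiplied by $4/3$ at leading order.

Section II sets up the dynamics, and Sec. III describes the transition models. Section IV derives the dephasing, Sec. V evaluates its size, and Sec. VI concludes. Supporting calculations are in the appendices.

## II. EMRI Dynamics in Kerr Spacetime

### A. Background orbit and radiative evolution

We set $G=c=M=1$. The black hole has spin $a$, and we write $z=\cos\theta$ and $\Sigma=r^2+a^2z^2$. The star is nonspinning, with momentum $p_\mu$ and mass $m=(-p^\mu p_\mu)^{1/2}$, initially equal to $\mu$.

The slow variables are $P=(E,L,K,\nu)$. Here $E=-p_t/m$, $L=p_\phi/m$ and $\nu=\ln(m/\mu)$, while $K$ is the specific Carter constant, equal to $(L-aE)^2$ in the equatorial plane. The angles $\Phi_A$, with $A=r,\theta,\phi$, advance at the geodesic frequencies $\Omega_A(E,L,K)$.

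After the usual averaging transformation [11,12], a point particle obeys

$$
\frac{dP}{dt}=qF(P)+O(q^2),\qquad \frac{d\Phi_A}{dt}=\Omega_A(P)+O(q). \tag{1}
$$

The remainders are smooth functions of $P$ alone and may include post-adiabatic terms. The vector $F$ contains the Teukolsky rates. It is proportional to $e^\nu$, and $F^\nu=0$.

On equatorial orbits the forces depend on a single angle, which can be averaged out to any order. On orbits that are both eccentric and inclined, Eq. (1) omits transient resonances [13]. Our results for those orbits are statements within this averaged description.

Let $s=qt$, and let $\bar P(s)$ solve $d\bar P/ds=F$. We consider a fixed interval of $s$ on which $\bar P$ stays in a compact set of stable eccentric orbits. Circular orbits are treated in Secs. IV D and IV E. We fix one waveform harmonic, whose phase $\Phi$ is an integer combination of the $\Phi_A$, and call its frequency $\Omega$.

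### B. Tidal coupling with a variable deformability

The induced quadrupole is $Q_{\mu\nu}=-\lambda\mathcal E_{\mu\nu}$, with $\lambda=\Lambda\mu^5$. The tidal invariant $I=\mathcal E_{\mu\nu}\mathcal E^{\mu\nu}$ is (Ref. [5] and Appendix A)

$$
I(r,z,K)=3\,\mathrm{Re}\,\frac{1}{(r+iaz)^6}+\frac{3}{\Sigma^3}+\frac{18(K-a^2z^2)(K+r^2)}{\Sigma^5}. \tag{2}
$$

The quadrupolar force and torque contain no derivative of $Q_{\mu\nu}$. The equations of motion for constant $\lambda$ [5] therefore hold with its instantaneous value. To first order in $\lambda$, any phase-space function $f$ obeys

$$
\frac{df}{d\tau}=\dot f-\frac{\lambda}{4}\{f,I\},\qquad \dot f\equiv-\{f,m\}, \tag{3}
$$

where the dot is the derivative along the geodesic.

We take the star to be isolated. Equation (3) conserves $p_t$ and $p_\phi$, and it gives $dm/d\tau=-\lambda\dot I/4$. With the bracket $\{I,K\}$ computed in Appendix A, we find

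$$
\frac{dP}{d\tau}=\frac{\lambda}{4m}X,\qquad
X=\Big(E\dot I,\; L\dot I,\; 2(K-a^2z^2)\dot r\,\partial_rI+2(K+r^2)\dot z\,\partial_zI,\; -\dot I\Big). \tag{4}
$$

We call a history $\Lambda(t)$ *admissible* if it and its derivatives are bounded independently of $q$. Such a history may change within a small fraction of an orbit. It is still slow compared with the stellar dynamical time, which is $O(q)$, so the static response applies.

The tidal force enters at order $\lambda/m\sim q^4$. Its cross terms with the self-force, including the tidal correction to the flux, carry one more power of $q$. With $Y=X/u^t$, Eq. (1) becomes

$$
\frac{dP}{dt}=qF_q(P)+\frac{q^4}{4}\Lambda(t)\,Y(P,\Phi_A)+O(q^5),\qquad
\frac{d\Phi_A}{dt}=\Omega_{q,A}(P)+O(q^4), \tag{5}
$$

where $qF_q$ and $\Omega_{q,A}$ denote the full right-hand sides of Eq. (1).

Time reversal acts on the orbital torus as $(\Phi_r,\Phi_\theta)\to(-\Phi_r,-\Phi_\theta)$. It reverses $\dot r$ and $\dot z$ and preserves $r$, $z$ and $u^t$. The torus average of $Y$ therefore vanishes:

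$$
\langle Y\rangle=0. \tag{6}
$$

A constant deformability causes no secular drift at order $q^4$. A deformability correlated with the orbital phase can cause one.

## III. Modeling the QCD Phase Transition

### A. Work done on the star

On an equatorial orbit, $I=6r^{-6}(1+3K/r^2+3K^2/r^4)$. This decreases with $r$, so it oscillates between an apastron value $I_a$ and a periastron value $I_p$. By Eq. (4), the fractional mass gained in one radial period is

$$
w=-\frac{q^4}{4}\oint\Lambda\,dI. \tag{7}
$$

If the star returns to the same phase after each orbit, $w<0$ would turn its heat entirely into orbital work. The second law thus requires $w\ge0$.

### B. Sharp first-order transition

Let $\Lambda$ change by $\Delta\Lambda$ when $I$ rises through a threshold $I_+$. Let it change back when $I$ falls through $I_-<I_+$. The gap represents the metastability of a first-order transition. On a circular inspiral $I$ only increases, and this model reduces to the step of Refs. [1,2].

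On an eccentric inspiral the transition repeats throughout the window $\mathcal W=\{s:\ I_a(s)<I_-,\ I_p(s)>I_+\}$. There,

$$
w=\frac{q^4}{4}\,\Delta\Lambda\,(I_+-I_-). \tag{8}
$$

We hold $I_\pm$ fixed as $q\to0$, just as Refs. [1,2] hold the critical velocity fixed. The step is understood as the limit of a short conversion time, taken after $q\to0$.

Equation (8) and the second law force $\Delta\Lambda>0$. In a repeated transition, the strong tidal field must select the *more* deformable phase. A quark core that lowers $\Lambda$ would have to dissolve near periastron and re-form near apastron. This is opposite to the assignment in Refs. [1,2], and consistent with the stabilizing effect of tides found in Refs. [14,15].

### C. Mixed phase with a finite conversion rate

For a mixed phase we take $\tau_R\,d\Lambda/d\tau=\Lambda_{\rm eq}(I)-\Lambda$. Suppose that $\Lambda_{\rm eq}$ has constant slope $\kappa$ over the orbit. Write $I=\sum_n I_n\cos n\omega\tau$, with $\omega$ the radial frequency in proper time, and let $x_n=n\omega\tau_R$.

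The $n$th harmonic of the periodic response is $\kappa I_n(\cos n\omega\tau+x_n\sin n\omega\tau)/(1+x_n^2)$. Equation (7) then gives

$$
w=\frac{\pi}{4}\,q^4\kappa\sum_{n\ge1}nI_n^2\,\frac{x_n}{1+x_n^2}. \tag{9}
$$

The work vanishes for instantaneous and for frozen conversion. It is largest when $\tau_R$ is comparable to the orbital time.

## IV. Analytical Derivation of the Dephasing

### A. Master formula

We compare two inspirals with the same initial data at the same time $t$. The baseline has constant deformability $\Lambda_0$, and the other has an admissible history $\Lambda_0+\delta\Lambda(t)$.

Let $U(s,s')$ be the propagator of the linearized point-particle flow, defined by $\partial_sU=DF(\bar P(s))\,U$ and $U(s',s')=\mathbb 1$. Define

$$
\mathcal G(s,s')=\int_{s'}^{s}D\Omega(\bar P(s''))\,U(s'',s')\,ds''. \tag{10}
$$

Subtracting the two copies of Eq. (5) gives $|d\,\delta P/dt|\le Cq|\delta P|+Cq^4$. For $t=O(1/q)$, Gronwall's inequality yields $\delta P=O(q^3)$, and hence $\delta\Phi_A=O(q^2)$.

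The two values of $Y$ therefore differ by $O(q^2)$. The baseline also stays within $O(q)$ of $\bar P$. It follows that

$$
\frac{d\,\delta P}{dt}=q\,DF(\bar P)\,\delta P+\frac{q^4}{4}\,\delta\Lambda\,Y+O(q^5),\qquad
\frac{d\,\Delta\Phi}{dt}=D\Omega(\bar P)\,\delta P+O(q^4),
$$

with $Y$ evaluated on the baseline. We solve the first equation with $U$, insert the result in the second, and exchange the integrals. This gives

$$
\boxed{\;\Delta\Phi(t)=\frac{q^3}{4}\int_0^t\delta\Lambda(t')\;\mathcal G(qt,qt')\cdot Y(t')\,dt'+O(q^3).\;} \tag{11}
$$

The integration range is $O(1/q)$, so the first term can be of order $q^2$. The tidal correction to the flux affects only the remainder. The leading term is fixed by the closed expression (4) and the point-particle inspiral.

### B. Equatorial orbits and the $q^2$ law

On equatorial orbits we drop $K$. Then $Y=(E,L,-1)\,dI/dt+O(q)$, and

$$
\Delta\Phi=\frac{q^3}{4}\int\Gamma(s,qt')\,\delta\Lambda\,dI+O(q^3),\qquad \Gamma=\mathcal G\cdot(E,L,-1). \tag{12}
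$$

The kernel $\Gamma$ reduces to quadratures wherever the torque $F^L$ is nonzero. Let $\varpi=F^E/F^L$, and let a subscript $1$ denote the value at the time $s_1$ of the displacement. Write the propagated displacement as $\delta(E,L)=\alpha\,(F^E,F^L)+\chi\,(1,0)$, with $\delta\nu=-1$.

The variational equation becomes $d\chi/ds=\chi F^L\partial_E\varpi$ and $d\alpha/ds=\chi\,\partial_E\ln|F^L|-1$. Hence

$$
\chi=(E-\varpi L)_1\exp\!\int_{s_1}^{s}F^L\partial_E\varpi\,ds',\qquad
\alpha=\frac{L_1}{F^L_1}+\int_{s_1}^{s}\big(\chi\,\partial_E\ln|F^L|-1\big)\,ds', \tag{13}
$$

$$
\Gamma(s,s_1)=\int_{s_1}^{s}\Big(\alpha\,\frac{d\Omega}{ds'}+\chi\,\partial_E\Omega\Big)\,ds'. \tag{14}
$$

If the heat is promptly radiated isotropically in the star's frame, the term $-1$ in $\alpha$ is dropped.

Equation (12) shows when the known $q^3$ scaling survives. Integration by parts bounds $|\Delta\Phi|$ by $Cq^3(1+\int|d\Lambda|)$, so a fixed number of jumps gives $O(q^3)$. A reversible law $\Lambda=\Lambda(I)$ also gives $O(q^3)$, because $\delta\Lambda\,dI$ is then an exact differential.

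For a repeated transition, we split the integral into radial periods. There are $\Omega_r\,ds/(2\pi q)$ of them in an interval $ds$, and $\Gamma$ changes by $O(q)$ during each. Equation (7) then gives

$$
\Delta\Phi=-\frac{1}{2\pi q^2}\int_0^s\Gamma(s,s')\,\Omega_r(s')\,w(s')\,ds'+O(q^3). \tag{15}
$$

Inserting Eq. (9) gives the mixed-phase result. For the sharp transition, we assume that $I_p$ and $I_a$ cross the thresholds at a nonzero rate, so the ends of the window involve $O(1)$ cycles. We obtain

$$
\boxed{\;\Delta\Phi=-\frac{q^2\,\Delta\Lambda\,(I_+-I_-)}{8\pi}\int_{\mathcal W\cap[0,s]}\Gamma(s,s')\,\Omega_r(s')\,ds'+O(q^3).\;} \tag{16}
$$

The coefficient of $q^2$ does not vanish identically. We have $\Gamma(s,s)=0$ and $\partial_s\Gamma|_{s=s_1}=(E\partial_E+L\partial_L)\Omega$. When the window opens, the chirp rate therefore jumps by

$$
\Delta\!\left(\frac{d\Omega}{dt}\right)=-\frac{q^4\Delta\Lambda\,(I_+-I_-)}{8\pi}\;\Omega_r\,(E\partial_E+L\partial_L)\,\Omega. \tag{17}
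$$

Only geodesic quantities appear here. The jump is nonzero for $\Omega_r$ or $\Omega_\phi$ wherever the map $(E,L)\mapsto(\Omega_r,\Omega_\phi)$ is nonsingular. (Its singular curve is described in Ref. [16].)

Infinitesimal changes of the masses, spin and initial data of a transition-free inspiral span a finite-dimensional space of smooth phase shifts. A function whose second derivative jumps lies at positive distance from that space. The residual after such a refit is thus still of order $q^2$.

### C. Optimal bound for arbitrary histories

We return to general orbits and drop any model of the transition. Suppose only that $\delta\Lambda$ is admissible and stays in an interval of length $D$. For inclined orbits, assume that no nonzero integer combination of $\Omega_r$ and $\Omega_\theta$ vanishes on a set of $s$ of positive measure.

Write $\delta\Lambda=\Lambda_*+\tfrac12D\sigma(t)$, with $\Lambda_*$ constant and $|\sigma|\le1$. Let $g=\mathcal G\cdot Y$. Appendix B shows that $q\int f\,dt\to\int\langle f\rangle\,ds$ for every continuous function $f$ of the slow time and the angles.

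By Eq. (6), $\Lambda_*$ contributes $o(q^2)$ to Eq. (11). The remaining term is at most $\tfrac18Dq^3\int|g|\,dt$ in magnitude. Therefore

$$
\boxed{\;\limsup_{q\to0}\frac{|\Delta\Phi|}{q^2}\le D\,B(s),\qquad B(s)=\frac18\int_0^s\big\langle\,|\mathcal G(s,s')\cdot Y|\,\big\rangle\,ds'.\;} \tag{18}
$$

The constant cannot be lowered. The history $\sigma=\tanh(g/\epsilon)$ is admissible for every $\epsilon>0$. It gives

$$
q^{-2}\Delta\Phi\to\frac D8\int\langle g\tanh(g/\epsilon)\rangle\,ds',
$$

and this tends to $DB$ as $\epsilon\to0$.

On equatorial orbits $\langle|dI/dt|\rangle=\Omega_r(I_p-I_a)/\pi$, so

$$
B(s)=\frac1{8\pi}\int_0^s|\Gamma(s,s')|\;\Omega_r\,(I_p-I_a)\,ds'. \tag{19}
$$

When $\Gamma$ has one sign, this value is approached by raising $\Lambda$ at periastron and lowering it at apastron. That cycle has $w>0$, so imposing the second law does not improve the bound.

### D. Scaling laws and spin dependence

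We now evaluate the kernel at leading post-Newtonian order. Here $\Phi$ is the orbital phase and $v=\Omega^{1/3}$. The derivations are in Appendix C.

Let $p$ and $e$ be the semilatus rectum and eccentricity. Let $\Delta s$ and $\Delta\varphi$ be the increments of $s$ and $q\Phi$ since $s_1$ along the point-particle inspiral. For any eccentricity,

$$
-\Gamma=\frac{3p_1}{e_1^2(304+121e_1^2)}\left\{4(8+7e_1^2)\,(5\Delta\varphi-8\Omega\,\Delta s)+5p_1^{5/2}\Big(\frac{\Omega}{\Omega_1}-1\Big)\right\}. \tag{20}
$$

For small eccentricity this becomes

$$
-\Gamma=\frac{5\,\gamma(v_1/v)}{32\,v_1^7},\qquad
\gamma(x)=\frac{15}{172}\,(x^{-3}-1)+\frac{1413}{5848}\,(1-x^{34/3}). \tag{21}
$$

Since $\gamma>0$ for $x<1$, a repeated transition advances the phase.

Place the thresholds $I_\pm$ at radii $v_c^{-2}(1\mp b)$, and let the eccentricity there be $e_c$, with $b<e_c\ll1$. After the window has closed, Eq. (16) gives

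$$
\Delta\Phi=\frac{225}{1024\pi}\,q^2\,\Delta\Lambda\;b\,(e_c-b)\;\gamma(v_c/v). \tag{22}
$$

The circular result is of order $q^3v^5$. Equation (22) has one fewer power of $q$, and it depends on velocity only through the ratio $v_c/v$.

For an inspiral that starts at $v_0$ with eccentricity $e_0\ll1$, put $x=v_0/v$. The optimal constant is

$$
B=\frac{225\,e_0}{1024\pi}\left[\frac{45}{3182}\,x^{-3}+\frac{63}{1292}-\frac{3186}{34447}\,x^{19/6}+\frac{4239}{143276}\,x^{34/3}\right]. \tag{23}
$$

Black-hole spin makes the $q^2$ effect possible even without eccentricity, because $I$ varies with latitude. As $e\to0$ at fixed inclination $\iota$,

$$
B=\frac{1125}{8192\pi}\,a^2\sin^2\!\iota\;\big(3v^4-4v^3v_0+v_0^4\big). \tag{24}
$$

### E. The circular equatorial limit

On a circular equatorial orbit $X=0$, and the dephasing starts at order $q^3$. In this subsection $\Lambda$ varies on the inspiral time scale, $\Phi=\Phi_\phi$, and primes denote $d/d\Omega$ along circular geodesics. Let $\zeta=1/u^t$, so that the geodesic angular momentum is $L_0=-\zeta'$.

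The mass that is conserved for constant $\lambda$ is $m_0=m+\lambda I/4$. Equation (4) implies $dm_0=\tfrac14I\,d\lambda$, so an isolated star cannot change $\lambda$ at fixed $m_0$.

The Lagrangian per unit coordinate time is $-(m_0-\lambda I/4)/u^t$. It is stationary in $r$, so to first order it may be evaluated on the geodesic, as for constant $\lambda$ [17,18]. Differentiating with respect to $\Omega$ gives $p_\phi=m_0L_0+\tfrac14\lambda(\zeta I)'$. Using $dm_0=\tfrac14I\,d\lambda$, we find

$$
dp_\phi=\Big[m_0L_0'+\tfrac14\lambda\,(\zeta I)''\Big]d\Omega+\tfrac14\,\zeta I'\,d\lambda. \tag{25}
$$

The radiative torque is $dp_\phi/dt=m_0^2F^L(1+\Lambda q^4\mathcal H)$, with $F^L$ evaluated at $\nu=0$. The flux correction $\mathcal H=18v^{10}+\cdots$ is computed for Kerr in Ref. [4]. Integrating $\Omega\,dt$, we obtain the dephasing at fixed frequency,

$$
\Delta\Phi\big|_\Omega=q^3\!\int\frac{\Omega\,d\Omega}{F^L}\left\{\Big[\tfrac14(\zeta I)''-L_0'\mathcal H\Big]\delta\Lambda+\tfrac14\zeta I'\,\delta\Lambda'-\tfrac14L_0'\!\int^{\Omega}\!I\,d\Lambda\right\}. \tag{26}
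$$

The first term reproduces the leading bulk kernel of Ref. [2]. The last is of higher post-Newtonian order.

The middle term differs from Ref. [2], which imposes energy balance at fixed mass. That prescription uses the tidal energy $\tfrac14[\Omega(\zeta I)'-\zeta I]\simeq\tfrac92v^{12}$ in place of $\tfrac14\Omega\zeta I'\simeq6v^{12}$. The difference, $\tfrac14IE$, is precisely the omitted work $E\,dm_0$.

The coefficient $6$ can be checked directly. The Newtonian radius $r=v^{-2}(1+3\Lambda q^4v^{10})$ gives $r^2\Omega=v^{-1}(1+6\Lambda q^4v^{10})$, and a central force conserves $r^2\Omega$ while $\Lambda$ changes.

For a narrow transition at $v_c$, the leading shifts of the quadrupole wave phase at fixed frequency and at fixed time are

$$
\begin{aligned}
2\Delta\Phi\big|_\Omega&=-\Delta\Lambda\,q^3\Big[\tfrac92(v^5-v_c^5)+\tfrac{15}{8}v_c^5\Big],\\
2\Delta\Phi\big|_t&=\Delta\Lambda\,q^3\Big[\tfrac{27}{4}v^5-\tfrac{75}{8}v^3v_c^2+\tfrac{21}{8}v_c^5\Big].
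\end{aligned} \tag{27}
$$

The second line follows from $\Delta\Phi|_t=\Delta\Phi|_\Omega-\Omega\,\Delta t|_\Omega$. The coefficient $15/8$ replaces $45/32$ in Eq. (39) of Ref. [2].

## V. Numerical Estimates

We evaluate the leading-order closed forms for the benchmark of Ref. [2]: $q=1.4\times10^{-5}$ and $|\Delta\Lambda|=D=330$, with $v_c$ or $v_0$ equal to $0.2$ and final velocity $0.3$. The table lists the magnitude of the fixed-time shift in the quadrupole wave phase.

| Orbit and history | Equation | Phase shift (rad) |
|---|---|---|
| Circular equatorial, single transition | (27) | $6.4\times10^{-15}$ |
| Equatorial, $e_c=0.1$, fixed thresholds with $b=0.05$ | (22) | $1.0\times10^{-11}$ |
| Equatorial, $e_0=0.1$, optimal bound | (23) | $6.4\times10^{-11}$ |
| Circular, $a=0.9$, $\iota=45^\circ$, optimal bound | (24) | $9.8\times10^{-12}$ |

A modest eccentricity raises the attainable dephasing by three to four orders of magnitude. Every entry nevertheless lies far below the roughly $0.1$ rad that LISA could resolve.

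The bound does not cover a substantial loss of mass, a channel noted in Ref. [2] and studied for tidal stripping in Ref. [19]. If a fraction $\varepsilon$ of the mass escapes isotropically at $s_c$, the $\nu$ component of Eq. (10) gives, to first order in $\varepsilon$,

$$
\Delta\Phi=-\frac{\varepsilon}{q}\int_{s_c}^s[\Omega(s)-\Omega(s')]\,ds'.
$$

This can be far larger than any effect of the deformability.

## VI. Conclusion

We have extended the phase-transition dephasing law of Refs. [1,2] from circular equatorial orbits to eccentric and inclined Kerr orbits. The leading term is then of order $q^2$, and it is fixed in the strong field by the point-particle inspiral and the closed source (4). On equatorial orbits it measures the net work absorbed by the star. Equation (18) gives its largest possible value over all admissible histories.

The scope of these results has three limits.

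- We assume, as Refs. [1,2] do, that the tidal field can trigger the transition. This requires a star extremely close to threshold [2], and repetition also requires conversion within an orbit. The bound (18) needs neither assumption.
- Transient resonances on eccentric inclined orbits are not included.
- The analysis stops before the separatrix and neglects stellar spin.

Within these limits, the benchmark estimates show that the negative observational conclusion of Ref. [2] survives the most favorable history of the deformability. The $q^3$ estimate on which it rested does not extend to eccentric or inclined orbits, and Eq. (18) replaces it there.

## Appendix A: Exact Kerr tidal quantities

In Carter's orthonormal frame, $\mathcal Q_{ij}=\mathcal E_{ij}+i\mathcal B_{ij}=\psi(\delta_{ij}-3n_in_j)$. Here $n$ is radial and $\psi=(r+iaz)^{-3}$, up to a complex conjugation that does not affect $I$. This form is invariant under radial boosts.

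The star's rest frame is reached by a radial boost followed by a transverse boost of rapidity $\beta$, where

$$
\sinh^2\beta=\frac{K-a^2z^2}{\Sigma},\qquad \cosh^2\beta=\frac{K+r^2}{\Sigma}.
$$

The transverse boost acts on $\mathcal Q$ as a complex rotation, after which $n\cdot n=1$ and $n\cdot\bar n=\cosh2\beta$. Thus

$$
\mathcal Q\cdot\mathcal Q=6\psi^2,\qquad \mathcal Q\cdot\bar{\mathcal Q}=|\psi|^2(6+9\sinh^22\beta).
$$

The identity $I=\tfrac12(\mathrm{Re}\,\mathcal Q\cdot\mathcal Q+\mathcal Q\cdot\bar{\mathcal Q})$ gives Eq. (2).

By Carter's separation [20], $m^2(K-a^2z^2)$ does not depend on $p_r$, so it commutes with $r$. Likewise $m^2(K+r^2)$ commutes with $z$. Since $\{f,m^2\}=-2m\dot f$, we find

$$
\{r,K\}=\frac{2(K-a^2z^2)\,\dot r}{m},\qquad \{z,K\}=\frac{2(K+r^2)\,\dot z}{m}.
$$

Substitution in $dK/d\tau=\tfrac14\lambda\{I,K\}$ gives the third component of Eq. (4).

## Appendix B: Averaging along the inspiral

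Let $f(s,\Phi_r,\Phi_\theta)$ be continuous. By uniform approximation, it suffices to treat $f=c(s)e^{i\vartheta}$, with $c$ smooth and $\vartheta=n\Phi_r+k\Phi_\theta$. The case $n=k=0$ gives the average.

Otherwise, $n\Omega_r+k\Omega_\theta$ vanishes on a compact null set of $s$. Cover this set by finitely many open intervals of total length $\delta$. These contribute $O(\delta)$ to $q\int f\,dt$.

On the remaining intervals, $d\vartheta/dt$ is bounded away from zero for small $q$, and the point-particle part of $d^2\vartheta/dt^2$ is $O(q)$. The tidal part of $d\vartheta/dt$ is $O(q^4)$ and changes $\vartheta$ by only $O(q^3)$. One integration by parts therefore gives $\int f\,dt=O(1)$.

Letting $q\to0$ and then $\delta\to0$ proves the limit used in Sec. IV C. On equatorial orbits only $\Phi_r$ occurs, and $\Omega_r>0$.

## Appendix C: Closed-form phase-shift formulas

At leading order [21], $\Omega=(1-e^2)^{3/2}p^{-3/2}$ and

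$$
\frac{dp}{ds}=-\frac{8(1-e^2)^{3/2}(8+7e^2)}{5p^3},\qquad
\frac{de}{ds}=-\frac{e(1-e^2)^{3/2}(304+121e^2)}{15p^4}.
$$

The quantity $-\Gamma$ is the response of $q\Phi$ to the displacement $-(E,L,-1)$. At this order only $\delta E=-1$ matters, since the other two components are smaller by $v^2$. Hence $\delta p=0$ and $\delta e=-p_1/e_1$.

**Arbitrary eccentricity.** The solutions have the form $p=c\,h(e)$, with

$$
\frac{d\ln h}{de}=\frac{24(8+7e^2)}{e(304+121e^2)}.
$$

The displacement therefore changes $c$ by $\delta\ln c=-\delta e\,(d\ln h/de)_1$. Between fixed eccentricities, $\Delta s\propto c^4$ and $\Delta\varphi\propto c^{5/2}$. Including the shift of the starting point, the changes at fixed final $e$ are

$$
\delta s=4\Delta s\,\delta\ln c+\frac{\delta e}{|de/ds|_1},\qquad
\delta\varphi=\frac52\Delta\varphi\,\delta\ln c+\frac{\Omega_1\,\delta e}{|de/ds|_1}.
$$

Then $-\Gamma=\delta\varphi-\Omega\,\delta s$, which is Eq. (20). For small $\Delta s$ it reduces to $3v_1\Delta s$, as Kepler's law requires.

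**Small eccentricity.** Here $dv/ds=\tfrac{32}{5}v^9(1+\tfrac{157}{24}e^2)$ and $e^2\propto v^{-19/3}$. The displacement is $\delta v=1/v_1$ and $\delta(e^2)=-2/v_1^2$. The inspiral then reaches velocity $u$ earlier by the slow time

$$
\frac{5}{32v_1^{10}}-\frac{157}{12v_1^2}\int_{v_1}^{u}\Big(\frac{v_1}{u'}\Big)^{19/3}\frac{5\,du'}{32u'^9}
=\frac{5}{32v_1^{10}}\left[\frac{15}{172}+\frac{157}{172}\Big(\frac{v_1}{u}\Big)^{43/3}\right].
$$

Integrating this against $d(u^3)$ from $v_1$ to $v$ gives Eq. (21).

With $I_p-I_a=72e\,v_1^{12}$, Eq. (19) becomes

$$
B=\frac{225}{1024\pi}\int_{v_0}^{v}e(v_1)\,\gamma(v_1/v)\,\frac{dv_1}{v_1},\qquad e(v_1)=e_0\Big(\frac{v_0}{v_1}\Big)^{19/6}.
$$

Termwise integration gives Eq. (23). For fixed thresholds, $I_+-I_-=72b\,v_c^{12}$, and the window has width $e_c-b$ in $\ln v_1$. This gives Eq. (22).

**Inclined circular orbits.** With $\dot r=0$, Eq. (4) gives $X=\dot I\,\big(E,L,2(K+r^2),-1\big)$. The radial potential is

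$$
R=[(r^2+a^2)E-aL]^2-(r^2-2r+a^2)(r^2+K).
$$

At the orbital radius it changes along $X$ by $2R\dot I=0$, so the displacement is tangent to the family of circular orbits. At leading order it only moves the star along its inspiral, and the kernel has magnitude $\tfrac5{32}v_1^{-7}\,(v^3/v_1^3-1)$.

Expanding Eq. (2) gives $I=\text{const}-90a^2z^2/r^8$ at leading order. The invariant thus sweeps a range $90a^2v_1^{16}\sin^2\iota$ four times per orbit. Equation (18) becomes

$$
B=\frac{1125}{2048\pi}\,a^2\sin^2\!\iota\int_{v_0}^v(v^3-v_1^3)\,dv_1,
$$

which is Eq. (24).
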